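\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ot}{\mathrm{O}(2)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
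\newcommand{\cU}{\mathcal{U}}
\newcommand{\RCyc}{\mathbb{R}\mathrm{CycSp}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\LEq}{LEq}
\DeclareMathOperator{\Ar}{Ar}

\title{Euler classes and the comparison theorem for real cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quigley and Shah proved that the genuine and Borel theories of real cyclotomic spectra agree on objects whose underlying spectrum is bounded-below. We give a short proof of their theorem. Its only computation is the vanishing of one Euler class in the cohomology of a finite subgroup of $\mathrm{O}(2)$. A single argument covers the prime $2$, the odd primes, and the integral theory. It uses neither the Tate orbit lemma nor the reconstruction of equivariant spectra from their geometric fixed points.
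\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Real topological cyclic homology is the $C_2$-spectrum through which trace methods reach hermitian K-theory. Its input, a real cyclotomic spectrum, can be defined in two ways. The \emph{genuine} definition goes back to H{\o}genhaven \cite{Hog}. It asks for an $\Ot$-spectrum identified with its geometric fixed points for the rotation groups $\mu_n$. The \emph{Borel} definition is due to Quigley and Shah \cite{QSb}, following the work of Nikolaus and Scholze \cite{NS} on cyclotomic spectra. It asks only for a $C_2$-spectrum $x$ with a twisted circle action and maps $x\to x^{t_{C_2}\mu_p}$, with no compatibility between them. Computations with the second definition rest on the main theorem of \cite{QSb}, which says that the two agree under a boundedness hypothesis.

The proof in \cite{QSb} has three stages. The first is a dihedral version of the Tate orbit lemma. It is deduced from the ordinary lemma, a formula for the geometric fixed points of the parametrized Tate construction, and, at the prime $2$, an explicit resolution over the dihedral group of order $8$. The second stage obtains the $p$-typical theorem from the reconstruction theorem of Ayala, Mazel-Gee and Rozenblyum \cite{AMGR}, by analysing locally cocartesian fibrations and their subdivisions. The third obtains the integral theorem by localizing at each prime. Quigley and Shah observe that the coalgebra formalism of \cite[\S\S II.5--6]{NS} could be adapted to carry out the last two stages, still with the dihedral Tate orbit lemma as input. This paper gives a direct argument in place of all three stages.

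\subsection{Main results}

Write $\RCyc^{\gen}$ and $\RCyc$ for the genuine and Borel $\infty$-categories, and $\cU$ for the forgetful functor between them. This notation refers either to the integral theories or to the $p$-typical theories for a prime $p$; the definitions are recalled in Section~\ref{sec:two}. We prove the following.

\begin{thmx}[Quigley--Shah {\cite[Thm.~D]{QSb}}]\label{thm:A}
The following hold both integrally and $p$-typically, for every prime $p$.
\begin{enumerate}
\item The functor $\cU\colon\RCyc^{\gen}\to\RCyc$ induces an equivalence between the full subcategories of objects with bounded-below underlying spectrum.
\item If $Y\in\RCyc^{\gen}$ has bounded-below underlying spectrum, the canonical map
\[ \TCR^{\gen}(Y)\to\TCR(\cU Y) \]
is an equivalence of $C_2$-spectra. If $Y$ is an algebra over a reduced $C_2$-$\infty$-operad $\cO$, for instance a $C_2$-$E_\infty$-algebra, it is an equivalence of $\cO$-algebras.
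\end{enumerate}
\end{thmx}

As in \cite{QSb}, nothing is assumed about the $C_2$-fixed points. The homotopy theory in our proof is contained in one statement about finite groups. Define the \emph{level} of a finite subgroup $H\le\Ot$ to be the order of $H\cap S^1$. Let $\cR$ be the family of subgroups of level $1$. It consists of the trivial group and the groups generated by one reflection.

\begin{thmx}\label{thm:B}
Let $G\le\Ot$ be finite and let $X,Y\in\Sp^G$. Suppose that the underlying spectrum of $X$ is bounded-below, and that $Y^{\phi H}\simeq0$ for every $H\le G$ whose level is $1$ or a prime. Then
\[ \map_G(Y,\,E\cR_+\otimes X)\simeq 0. \]
\end{thmx}

The reason is as follows. Let $\lambda^m$ be the plane on which rotations act through their $m$th powers, and let $G$ have level $n=p_1\cdots p_k$, with the primes repeated according to multiplicity. The map $S^0\to S^V$ for $V=\lambda^{p_1}\oplus\dots\oplus\lambda^{p_k}$ acts invertibly on $Y$. On the other hand, its Euler class in group cohomology is
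\[ e(V)=p_1\cdots p_k\,e(\lambda)^k=e(\lambda^n)\,e(\lambda)^{k-1}=0. \]
This disposes of the free cells of $E\cR$. The other cells are induced from subgroups on which $Y$ vanishes.

From Theorem~\ref{thm:B} we deduce that a dihedral spectrum with underlying bounded-below geometric fixed points is the same thing as a family $(X_n)$ of Borel objects with maps $X_{np}\to X_n^{t_{C_2}\mu_p}$ (Theorem~\ref{thm:families}). Geometric fixed points act on such families by shifting the index. The $\infty$-category of families is a pullback of coinduced objects for this action, so its homotopy fixed points can be read off, and Theorem~\ref{thm:A} follows. The coinduction adjunction also supplies all the coherences between different primes.

\begin{rem}[Earlier work]
Several ingredients have precedents.
\begin{itemize}
\item The Postnikov argument, and the plan of constructing a right adjoint and testing its counit, come from \cite[\S I.2 and \S\S II.5--6]{NS}. Reducing to integer coefficients by a module argument is standard; compare \cite{KN}.
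\item B\"okstedt, Bruner, Lun{\o}e-Nielsen and Rognes use the degree $p$ map $S^\lambda\to S^{\lambda^p}$ to study bounded-below spectra with an action of a cyclic $p$-group \cite[Def.~3.6, Prop.~3.7]{BBLR}. The relation between nilpotence of Euler classes and completeness for a family is developed in \cite{MNNb}.
\item Separating the reflections in $E\cR$ from its free part is the method of Dotto, Moi and Patchkoria \cite{DMP}. They use a pushout square of L\"uck and Weiermann and credit the idea to H{\o}genhaven.
\item That geometric fixed points act as a shift appears in \cite{AMGR} and \cite[\S3.4]{QSb}, and the fixed points of a shift on a product are computed in \cite[\S4.3]{QSb}. For a single prime, Theorem~\ref{thm:families} is the limit of the iterated pullback description of \cite[\S3.2]{QSb}; see also \cite[Rem.~II.4.8]{NS}. The formulation and proof given here are close in spirit to the theory of polygonic spectra of Krause, McCandless and Nikolaus \cite{KMN}, whose structure maps run in the other direction of divisibility.
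\end{itemize}
What we add is Theorem~\ref{thm:B} with its Euler class proof, and a deduction of Theorem~\ref{thm:A} from it that treats all primes together.
\end{rem}

\subsection{Conventions and prerequisites}

We write $\map$ for mapping spectra, $\Sp^G$ for genuine $G$-spectra, and $\Sp^{hG}=\Fun(BG,\Sp)$. The spectrum of geometric $H$-fixed points of $Y$ is $Y^{\phi H}$. We use the basic theory of families and geometric fixed points \cite[Ch.~II]{LMS}, \cite[\S6]{MNNa}, and in particular these facts for a finite group $G$.
\begin{enumerate}
\item The functors $(-)^{\phi H}$ are exact, symmetric monoidal and jointly conservative, and they send $\Sigma^\infty A$ to $\Sigma^\infty A^H$.
\item Induction from a subgroup is also right adjoint to restriction (the Wirthm\"uller isomorphism).
\item The forgetful functor $\Sp^G\to\Sp^{hG}$ has a left adjoint $\iota_!$, with counit $EG_+\otimes Z\to Z$. It satisfies the projection formula $Z\otimes\iota_!W\simeq\iota_!(Z\otimes W)$, and $(\iota_!W)^H\simeq W_{hH}$ (the Adams isomorphism).
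\end{enumerate}
For exact functors $f,g\colon\cD\to\cE$ of stable $\infty$-categories, the lax equalizer $\LEq(f,g)$ is the pullback of $\Ar(\cE)\to\cE\times\cE$ along $(f,g)$. It is stable, its projection to $\cD$ is exact and conservative, and the mapping spectrum from $(x',\varphi')$ to $(x,\varphi)$ is the fiber of
\[ \map(x',x)\to\map(fx',gx),\qquad u\mapsto g(u)\varphi'-\varphi f(u). \]
See \cite[Prop.~II.1.5]{NS}.

From \cite{QSa,QSb} the proof of Theorem~\ref{thm:A} takes only the constructions needed to state it: the two $\infty$-categories, the functor $\cU$, and their multiplicative structures.

\section{The genuine and Borel theories}\label{sec:two}

In this section we fix notation that applies to all versions of the theorem at once. Let $\Ot$ act on $\lambda=\mathbb C$ by rotations and complex conjugation. Let $\rho_n\colon\Ot\to\Ot$ be the homomorphism that raises rotations to the $n$th power and fixes conjugation. It identifies $\Ot/\mu_n$ with $\Ot$, and we put $\lambda^n=\rho_n^*\lambda$.

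\subsection{Dihedral spectra}

\begin{setup}\label{setup}
Let $P$ be a nonempty set of primes and $M$ the multiplicative monoid that it generates. We work in one of two situations.
\begin{enumerate}
\item[(a)] The \emph{admissible} subgroups are the finite subgroups of $\Ot$ with level in $M$. They form a family $\cF$, and $\cC$ is the $\infty$-category of $\cF$-complete $\Ot$-spectra.
\item[(b)] We have $P=\{p\}$, the admissible subgroups are the finite subgroups of $D_{2p^\infty}=\mu_{p^\infty}\rtimes C_2$, and $\cC=\lim_k\Sp^{D_{2p^k}}$.
\end{enumerate}
The integral theory is case (a) with $P$ the set of all primes. The $p$-typical theory is case (b). Case (a) with $P=\{p\}$ is the variant of \cite[\S3.5]{QSb}.

Let $\cB\subset\cC$ be the full subcategory of $\cR$-complete objects, with inclusion $j_*$ and left adjoint $U=F(E\cR_+,-)$. The monoid $M$ acts on $\cC$, with $n$ acting by the geometric fixed points $\Phi^n=\Phi^{\mu_n}$, read through $\rho_n$ and completed in case (a). For $Y\in\cC$ and $n\in M$ we put
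\[ Y_n=U\Phi^nY\in\cB. \]
\end{setup}

\begin{rec}\label{rec}
We need three standard properties of this situation.
\begin{enumerate}
\item[(F1)] Restriction to an admissible subgroup preserves limits. If $\map_G(Y,Z)\simeq0$ for every admissible $G$, then $\map_{\cC}(Y,Z)\simeq0$.
\item[(F2)] The functor $U$ has a fully faithful left adjoint $j_!$. On every admissible subgroup, the counit $j_!UY\to Y$ restricts to $E\cR_+\otimes Y\to Y$.
\item[(F3)] We have $(\Phi^nY)^{\phi H}\simeq Y^{\phi\rho_n^{-1}H}$. The functor $\Phi^n$ has a fully faithful right adjoint $R_n$, and $(R_nZ)^{\phi H}\simeq0$ for admissible $H$ not containing $\mu_n$.
\end{enumerate}
In case (a), the second claim of (F1) holds because $\map_\cC(Y,Z)\simeq\map_{\Ot}(E\cF_+\otimes Y,Z)$ and $E\cF$ is built from orbits $\Ot/G$ with $G$ admissible. The adjunction in (F3) is that of \cite[\S II.9]{LMS}. It descends to complete objects because $\rho_n^{-1}$ preserves admissibility. In case (b), mapping spectra are limits of those for the groups $D_{2p^k}$. The adjunctions in (F2) and (F3) commute with restriction between these groups, so they pass to the limit.
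\end{rec}

\begin{lem}\label{lem:levels}
Let $m,n\in M$.
\begin{enumerate}
\item $Y_n\simeq0$ if and only if $Y^{\phi H}\simeq0$ for all admissible $H$ of level $n$. The functors $Y\mapsto Y_n$ are jointly conservative.
\item $(j_!x)_n\simeq0$ for $n>1$. We have $(R_nZ)_{nm}\simeq Z_m$, and $(R_nZ)_m\simeq0$ if $n\nmid m$.
\item The objects $Y$ such that $Y_d\simeq0$ for all $d\mid m$ are closed under limits.
\end{enumerate}
\end{lem}

\begin{proof}
The admissible subgroups of level $n$ are the preimages under $\rho_n$ of those in $\cR$. With (F3) this gives the first claim of (1). If all $Y_n$ vanish, then so do all admissible restrictions of $Y$, and $\map(Y,Y)\simeq0$ by (F1). Part (2) follows from (1), (F2) and (F3). The objects in (3) are those that restrict to zero on every admissible subgroup whose level divides $m$, so (3) follows from (F1).
\end{proof}

\subsection{Real cyclotomic spectra}

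For $p\in P$ put $T_p=U\Phi^pj_*\colon\cB\to\cB$. The unit $Y\to j_*UY$ induces a natural map
\[ \beta_p\colon Y_p\to T_pY_1. \]

\begin{dfn}\label{dfn:theories}
The genuine and Borel $\infty$-categories of real cyclotomic spectra are
\[ \RCyc^{\gen}=\cC^{hM},\qquad
\RCyc=\LEq\Bigl((\mathrm{id})_p,\,(T_p)_p\colon\cB\to\prod_{p\in P}\cB\Bigr). \]
The functor $\cU$ sends $Y$ to $Y_1$, equipped with the maps $Y_1\simeq Y_p\xrightarrow{\beta_p}T_pY_1$. The equivalence here is obtained by applying $U$ to the structure equivalence $Y\simeq\Phi^pY$.
\end{dfn}

\begin{rem}
These are the objects studied in \cite{QSb}. There $\cB$ is presented as the $\infty$-category of $C_2$-spectra with twisted $S^1$-action in case (a), or twisted $\mu_{p^\infty}$-action in case (b), and $T_p$ as the parametrized Tate construction $(-)^{t_{C_2}\mu_p}$. These identifications are the means by which $\cU$ is defined; see \cite[Thms.~A and B]{QSa} and \cite[Setup~2.1, \S3, \S4.3]{QSb}. For $P=\{p\}$ the monoid $M$ is free on one generator, so $\cC^{hM}$ is the equalizer of the identity and $\Phi^p$. In the integral theory, \cite{QSb} forms $\beta_p$ after completing at the subgroups of $p$-power level. This changes none of $U$, $U\Phi^p$ and $T_p$.
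\end{rem}

\begin{rec}\label{rec:mult}
Part (2) of Theorem~\ref{thm:A} refers to the following structure \cite[\S2.3, \S3, \S4]{QSb}. Each theory is the fiber over $C_2/C_2$ of a $C_2$-stable, $C_2$-presentably symmetric monoidal $C_2$-$\infty$-category, whose $C_2$-colimits are computed after forgetting the cyclotomic structure. The functor $\cU$ is the fiber of a $C_2$-symmetric monoidal functor, which preserves $C_2$-colimits because $U$ does. The $C_2$-$\infty$-category of $C_2$-spectra is initial among such objects, and its unit maps give
\[ \triv^{\gen}\colon\Sp^{C_2}\to\RCyc^{\gen},\qquad \triv\colon\Sp^{C_2}\to\RCyc. \]
Both preserve underlying spectra. By definition, $\TCR^{\gen}$ and $\TCR$ are their right adjoints.
\end{rec}

\section{The comparison}

We call $x\in\cB$ \emph{underlying bounded-below} if its underlying nonequivariant spectrum is bounded-below. We first prove Theorem~\ref{thm:B}. We then use it to describe the objects $Y\in\cC$ for which every $Y_n$ is underlying bounded-below, and finally we take homotopy fixed points for $M$.

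\subsection{The vanishing theorem}

For a real representation $V$, let $a_V\colon S^0\to S^V$ be the inclusion of $\{0,\infty\}$.

\begin{lem}\label{lem:euler}
Let $G\le\Ot$ be finite of level $n=p_1\cdots p_k$, where $k\ge1$ and the $p_i$ are primes, not necessarily distinct. Put $V=\lambda^{p_1}\oplus\dots\oplus\lambda^{p_k}$. For every $\ZZ[G]$-module $A$, the map $a_V\otimes HA\colon HA\to S^V\otimes HA$ is null in $\Sp^{hG}$.
\end{lem}

\begin{proof}
For a representation $W$, let $e(W)\colon\mathbb S\to S^W\otimes H\ZZ$ be the map in $\Sp^{hG}$ obtained from $a_W$ and the unit of $H\ZZ$. This is the Euler class of $W$. It lies in $H^{\dim W}(G;\ZZ^w)$, where $w$ is the orientation character of $W$, and it takes direct sums to products.

Every $\lambda^m$ has orientation character $\det$. The map $z\mapsto z^m$ is an equivariant map $S^\lambda\to S^{\lambda^m}$ of degree $m$, and its composite with $a_\lambda$ is $a_{\lambda^m}$. Hence
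\[ e(\lambda^m)=m\,e(\lambda)\in H^2(G;\ZZ^{\det}). \]
The group $\rho_n(G)$ is trivial or is generated by one reflection. So $\lambda^n$ has a nonzero $G$-fixed vector, and $e(\lambda^n)=0$. Therefore
\[ e(V)=p_1\cdots p_k\,e(\lambda)^k=e(\lambda^n)\,e(\lambda)^{k-1}=0. \]
Finally, $HA$ is an $H\ZZ$-module in $\Sp^{hG}$, so $a_V\otimes HA$ factors through $e(V)\otimes HA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $G$ has level $1$, then $Y\simeq0$. Otherwise take $V$ as in Lemma~\ref{lem:euler}. Let $\cN$ be the class of $G$-spectra $Z$ with $\map_G(Y,Z)\simeq0$. It is closed under shifts, extensions and limits. It contains objects of two kinds.
\begin{enumerate}
\item[(i)] \emph{Every $Z$ induced from a subgroup of level at most $2$ lies in $\cN$.} Indeed, $Y$ restricts to zero on such a subgroup, and induction is right adjoint to restriction.
\item[(ii)] \emph{Every $Z$ for which $a_V\otimes Z$ is null lies in $\cN$.} If $H$ has composite level $m$, then $V^H=0$, because $m$ divides no $p_i$. For all other $H$ we have $Y^{\phi H}\simeq0$. So $a_V\otimes Y$ is an equivalence. For any $f\colon\Sigma^iY\to Z$ we have
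\[ (S^V\otimes f)\circ(a_V\otimes\Sigma^iY)\simeq(a_V\otimes Z)\circ f\simeq0. \]
Thus $S^V\otimes f$ is null, and so is $f$.
\end{enumerate}

Let $E$ be a $G$-CW model for $E\cR$, and let $E'\subset E$ be the subcomplex of points with nontrivial stabilizer. It suffices to show that $\cN$ contains the outer terms of the cofiber sequence
\[ E'_+\otimes X\to E_+\otimes X\to(E_+/E'_+)\otimes X. \]

Each point of $E'$ is fixed by exactly one reflection. Hence
\[ E'=\coprod_{[r]}G\times_{Z_G(r)}E^{\langle r\rangle}, \]
where $[r]$ runs over the conjugacy classes of reflections in $G$ and $Z_G(r)$ is the centralizer. The only rotations commuting with a reflection are $\pm1$, so $Z_G(r)$ has level at most $2$. By (i), the first term lies in $\cN$.

The group $G$ acts freely on $E_+/E'_+$ away from the basepoint. So the third term is $\iota_!W$, where $W\in\Sp^{hG}$ is its underlying Borel spectrum. This $W$ is bounded-below because the underlying spectrum of $X$ is. For each $H\le G$, the spectrum $(\iota_!\tau_{>t}W)^H\simeq(\tau_{>t}W)_{hH}$ is $t$-connected. It follows that
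\[ \iota_!W\simeq\lim_t\iota_!\tau_{\le t}W. \]
Each $\iota_!\tau_{\le t}W$ is a finite extension of shifts of objects $\iota_!HA$, for $\ZZ[G]$-modules $A$. By the projection formula and Lemma~\ref{lem:euler}, the map $a_V\otimes\iota_!HA\simeq\iota_!(a_V\otimes HA)$ is null. By (ii), these objects lie in $\cN$, and hence so does $\iota_!W$.
\end{proof}

We return to Setup~\ref{setup}. For $x\in\cB$, consider the map
\[ \gamma\colon j_*x\to\prod_{p\in P}R_pj_*T_px \]
whose $p$th component is the unit of the adjunction $U\Phi^p\dashv R_pj_*$. Let $Jx$ be its fiber.

\begin{prp}\label{prp:fiber}
If $x$ is underlying bounded-below, then $(Jx)_1\to x$ is an equivalence and $(Jx)_n\simeq0$ for all $n>1$.
\end{prp}

\begin{proof}
Let $Z$ be the target of $\gamma$. By Lemma~\ref{lem:levels}(2) and (3), we have $Z_1\simeq0$, and the factors indexed by primes other than $p$ contribute nothing to $Z_p$. Since $R_pj_*$ is fully faithful, $\gamma$ induces an equivalence $(j_*x)_p\simeq Z_p$. Thus $(Jx)_1\simeq x$, and $(Jx)_p\simeq0$ for all $p\in P$.

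Let $C$ be the cofiber of the counit $j_!UJx\to Jx$. Then $C_1\simeq0$ and $C_p\simeq0$ for all $p\in P$. By adjunction,
\[ \map(C,j_*x)\simeq\map(C_1,x)\simeq0,\qquad \map(C,Z)\simeq\prod_p\map(C_p,T_px)\simeq0. \]
So $\map(C,Jx)\simeq0$. On each admissible subgroup, $j_!UJx$ restricts to $E\cR_+\otimes Jx$, and $Jx$ has the same underlying spectrum as $x$. Theorem~\ref{thm:B}, Lemma~\ref{lem:levels}(1) and (F1) therefore give $\map(C,j_!UJx)\simeq0$. We conclude that $\map(C,C)\simeq0$. Hence $Jx\simeq j_!x$, and Lemma~\ref{lem:levels}(2) finishes the proof.
\end{proof}

\subsection{The comparison before taking fixed points}

\begin{dfn}
Let $\cP$ be the lax equalizer of the two functors $\prod_M\cB\to\prod_{M\times P}\cB$ that send $(X_n)$ to $(X_{np})_{n,p}$ and to $(T_pX_n)_{n,p}$. An object of $\cP$ is a family $(X_n)_{n\in M}$ in $\cB$ together with maps
\[ \varphi_{n,p}\colon X_{np}\to T_pX_n\qquad(n\in M,\ p\in P). \]
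Let $L\colon\cC\to\cP$ send $Y$ to the family $(Y_n)$, with $\varphi_{n,p}$ the map $\beta_p$ for the object $\Phi^nY$. Let $\cP^+\subset\cP$ be the full subcategory on which each $X_n$ is underlying bounded-below, and let $\cC^+=L^{-1}(\cP^+)$.
\end{dfn}

\begin{thm}\label{thm:families}
The functor $L$ restricts to an equivalence $\cC^+\simeq\cP^+$.
\end{thm}

\begin{proof}
Mapping spectra in $\cP$ are given by
\begin{equation}\label{eq:map}
\map_\cP(X',X)\simeq\fib\Bigl(\prod_n\map(X'_n,X_n)\to\prod_{n,p}\map(X'_{np},T_pX_n)\Bigr),
\end{equation}
where $(f_n)$ is sent to $(T_p(f_n)\varphi'_{n,p}-\varphi_{n,p}f_{np})$. Take $X'=LY$ and use $\map(Y_n,z)\simeq\map(Y,R_nj_*z)$. By the Yoneda lemma, $L$ has a right adjoint $Q$, given by
\begin{equation}\label{eq:Q}
QX=\fib\Bigl(\prod_nR_nj_*X_n\to\prod_{n,p}R_{np}j_*T_pX_n\Bigr).
\end{equation}
The $n$th component $\epsilon_n\colon(QX)_n\to X_n$ of the counit is adjoint to the projection $QX\to R_nj_*X_n$.

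Fix $m\in M$, and call $X$ \emph{good} if $\epsilon_m$ is an equivalence. Good objects are closed under extensions, since $L$ and $Q$ are exact. We show that every $X\in\cP^+$ is good.

\emph{Case 1: $X_n\simeq0$ for all $n\le m$.} Only factors with $n>m$ occur in \eqref{eq:Q}. By Lemma~\ref{lem:levels}(2) and (3), $(QX)_m\simeq0\simeq X_m$.

\emph{Case 2: $X$ is concentrated at one index $n$, with value $x$.} Then
\[ \map_\cP(LY,X)\simeq\fib\Bigl(\map(Y_n,x)\to\prod_p\map(Y_{np},T_px)\Bigr). \]
The map sends $f$ to the family of maps $T_p(f)\beta_p\simeq U\Phi^p(f^\sharp)$, where $f^\sharp\colon\Phi^nY\to j_*x$ is adjoint to $f$. In other words, it is composition with $\gamma$ on $\map(\Phi^nY,j_*x)$. So $QX\simeq R_nJx$, and $\epsilon_n$ is the map $(Jx)_1\to x$. By Proposition~\ref{prp:fiber} and Lemma~\ref{lem:levels}(2), $\epsilon_n$ is an equivalence and all other components of $QX$ vanish. Thus $X$ is good.

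\emph{The general case.} We show by descending induction on $k\le m+1$ that $X\in\cP^+$ is good whenever $X_n\simeq0$ for all $n<k$. Case 1 starts the induction, and there is nothing to do when $k\notin M$. For $k\in M$, let $X'$ be concentrated at $k$ with value $X_k$. The second product in \eqref{eq:map} is then $\prod_{p\mid k}\map(X_k,T_pX_{k/p})\simeq0$. So the identity of $X_k$ extends to a map $X'\to X$. Its source is good by Case 2. Its cofiber lies in $\cP^+$ and vanishes at all indices $n\le k$, so it is good by induction. Hence $X$ is good. The case $k=1$ is the claim.

As $m$ was arbitrary, the counit is an equivalence on $\cP^+$. In particular $Q$ carries $\cP^+$ into $\cC^+$. For $Y\in\cC^+$, the triangle identity shows that $L$ inverts the unit $Y\to QLY$. Since $L$ is conservative by Lemma~\ref{lem:levels}(1), the unit is an equivalence.
\end{proof}

\subsection{Taking fixed points}

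The forgetful functor $\Fun(BM,\Cat)\to\Cat$ has a right adjoint, namely right Kan extension along $*\to BM$. It sends $\cD$ to $\cD^M=\prod_M\cD$, on which $k\in M$ acts by $(x_n)\mapsto(x_{nk})$. If $M$ acts on $\cE$, the equivariant functor adjoint to $f\colon\cE\to\cD$ is $e\mapsto(f(n\cdot e))_n$. Since right Kan extensions compose, evaluation at $1$ is an equivalence
\begin{equation}\label{eq:shapiro}
(\cD^M)^{hM}\xrightarrow{\ \simeq\ }\cD.
\end{equation}
Under it, the forgetful functor $(\cD^M)^{hM}\to\cD^M$ becomes the diagonal, by way of the equivalences $x_n\simeq x_1$ that are part of a fixed point.

\begin{prp}\label{prp:fixed}
There is an action of $M$ on $\cP$, lifting the shift action on families, for which $L$ is equivariant. There is an equivalence $\cP^{hM}\simeq\RCyc$, given on underlying objects by $X\mapsto X_1$, under which $L^{hM}$ is $\cU$.
\end{prp}

\begin{proof}
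Put $\cA=\prod_{p\in P}\Ar(\cB)$ and $\cD=\prod_{p\in P}(\cB\times\cB)$, and let $\cA\to\cD$ record sources and targets. Let $\cC\to\cB^M$ be the equivariant functor $Y\mapsto(Y_n)$ adjoint to $U$. Define $g\colon\cB^M\to\cD$ by $g((x_n))=(x_p,T_px_1)_p$. The natural maps $\beta_p$ give the commutative square on the left.
\[
\begin{tikzcd}[column sep=large]
\cC\ar[r,"(\beta_p)"]\ar[d]&\cA\ar[d]\\
\cB^M\ar[r,"g"]&\cD
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=large]
\cC\ar[r]\ar[d]&\cA^M\ar[d]\\
\cB^M\ar[r]&\cD^M
\end{tikzcd}
\]
Its left column is equivariant. By adjunction, it corresponds to the square on the right in $\Fun(BM,\Cat)$. The lower functor of that square sends $(x_n)$ to $(x_{np},T_px_n)_{n,p}$, and the upper functor sends $Y$ to the maps $\beta_p$ for the objects $\Phi^nY$. So the pullback $\cB^M\times_{\cD^M}\cA^M$ is $\cP$, and the induced functor from $\cC$ is $L$. This proves the first claim.

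Now apply $(-)^{hM}$, which preserves pullbacks. By \eqref{eq:shapiro}, the right square becomes the outer rectangle of
\[
\begin{tikzcd}[column sep=large]
\cC^{hM}\ar[r]\ar[d,"U"']&\cC\ar[r,"(\beta_p)"]\ar[d]&\cA\ar[d]\\
\cB\ar[r,"\mathrm{diag}"]&\cB^M\ar[r,"g"]&\cD.
\end{tikzcd}
\]
Here the left square commutes by the equivalences $Y_n\simeq Y_1$ that come from the fixed point structure of $Y$. The lower composite is $x\mapsto(x,T_px)_p$, so $\cP^{hM}\simeq\cB\times_\cD\cA=\RCyc$. The induced functor sends $Y$ to $Y_1$ with the maps $Y_1\simeq Y_p\to T_pY_1$. This is the definition of $\cU$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) The full subcategories $\cC^+$ and $\cP^+$ are preserved by $M$. By Theorem~\ref{thm:families} and Proposition~\ref{prp:fixed}, $L$ is an equivariant equivalence between them. Hence $\cU$ restricts to an equivalence
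\[ (\cC^+)^{hM}\simeq(\cP^+)^{hM}. \]
The two sides are the full subcategories of $\RCyc^{\gen}$ and $\RCyc$ on the objects all of whose components are underlying bounded-below. Every component of a fixed point is equivalent to the first. So these are exactly the objects with bounded-below underlying spectrum.

(2) The initiality in Recollection~\ref{rec:mult} gives a $C_2$-symmetric monoidal equivalence $\cU\circ\triv^{\gen}\simeq\triv$. The canonical map is the composite
\[ c\colon\TCR^{\gen}Y\to\TCR(\triv\,\TCR^{\gen}Y)\simeq\TCR(\cU\,\triv^{\gen}\,\TCR^{\gen}Y)\to\TCR(\cU Y) \]
formed from the unit of one adjunction and the counit of the other. For $A\in\Sp^{C_2}$, the map $\map(A,c)$ is
\[ \cU\colon\map(\triv^{\gen}A,\,Y)\to\map(\cU\,\triv^{\gen}A,\ \cU Y). \]
By (1), this is an equivalence when $A$ is $\mathbb S$ or $\Sigma^\infty_+C_2$, since both have bounded-below underlying spectrum. These two objects generate $\Sp^{C_2}$, so $c$ is an equivalence.

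Both left adjoints are $C_2$-symmetric monoidal, so both adjunctions lift to $\cO$-algebras, as does $\cU$. If $Y$ is an $\cO$-algebra, then $c$ is therefore a map of $\cO$-algebras. It is an equivalence of algebras because it is an equivalence of $C_2$-spectra.
\end{proof}

\begin{rem}
Theorem~\ref{thm:B} includes the cyclic groups. If reflections are omitted throughout, the same argument proves the comparison theorems of Nikolaus and Scholze \cite[Thms.~II.6.3 and II.6.9]{NS}. These concern the fiber of the forgetful $C_2$-functor over $C_2/1$. So that $C_2$-functor is an equivalence on underlying bounded-below objects in both fibers.
\end{rem}

Although it was not needed above, the dihedral Tate orbit lemma \cite[Thm.~E]{QSb} is a consequence of Theorem~\ref{thm:B}.

\begin{cor}
Let $x$ be a $C_2$-spectrum with twisted $\mu_{p^2}$-action whose underlying spectrum is bounded-below. Then $(x_{h_{C_2}\mu_p})^{t_{C_2}\mu_p}\simeq0$.
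\end{cor}

\begin{proof}
We use the notation $j_!\dashv U\dashv j_*$ for the finite groups $D_{2p^2}$ and $D_{2p}$. Let $Z=\Psi^{\mu_p}j_!x\in\Sp^{D_{2p}}$, where the categorical fixed points $\Psi^{\mu_p}$ are right adjoint to inflation $\rho_p^*$. In terms of the description of parametrized orbits and Tate constructions in \cite{QSa}, we have $UZ\simeq x_{h_{C_2}\mu_p}$, and we must show that $\widetilde{E\cR}\otimes j_*UZ\simeq0$.

Suppose that $Y\in\Sp^{D_{2p}}$ satisfies $UY\simeq0$. Then $(\rho_p^*Y)^{\phi H}\simeq Y^{\phi\rho_p(H)}$ vanishes for every $H$ of level $1$ or $p$. Theorem~\ref{thm:B} gives $\map(Y,Z)\simeq\map(\rho_p^*Y,j_!x)\simeq0$. Hence $Z\simeq j_*UZ$. By the projection formula,
\[ \widetilde{E\cR}\otimes Z\simeq\Psi^{\mu_p}\bigl(\rho_p^*\widetilde{E\cR}\otimes j_!x\bigr). \]
This vanishes because $j_!x\simeq E\cR_+\otimes j_!x$, while $\rho_p^*\widetilde{E\cR}$ is contractible on every subgroup in $\cR$.
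\end{proof}

\end{document}
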